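\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{atheorem}{Theorem A}
\newtheorem*{btheorem}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
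\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tld}{\widetilde}

\begin{document}

\title{Centers of log canonicity that are not centers of $F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13A35}
\keywords{F-pure, F-split, center of log canonicity, F-different, splitting prime, primitive root}

\begin{abstract}
We show that the correspondence between centers of log canonicity and centers of $F$-purity fails for normal varieties that are not $\bQ$-Gorenstein. There is a fourfold of log canonical type, $F$-pure modulo every prime $p \geq 5$, with a point that is a log canonical center of every boundary in characteristic zero but is a center of $F$-purity for no such $p$. We compute its $F$-different, which is governed by a multiplicative order modulo $p$. As applications, we construct a smooth projective fourfold that is Frobenius split for all $p \geq 5$ although its only log Calabi--Yau boundary is not, and another whose Frobenius splitting detects whether $2$ is a primitive root. We also show that the $F$-splitting dimension is not constructible in families.
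\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety. By a \emph{boundary} we mean an effective $\bQ$-divisor $\Delta$ with $K_X + \Delta$ $\bQ$-Cartier. For a fixed boundary, every log canonical center of $(X, \Delta)$ reduces to a center of $F$-purity of $(X_p, \Delta_p)$ for $p \gg 0$, see \cite[Theorem 6.7]{SchwedeCenters}. Schwede's $F$-adjunction \cite{SchwedeFAdj} then provides a divisor on the center, now called the $F$-different, which plays the role of the boundary in Kawamata's subadjunction.

Centers of $F$-purity also make sense when no boundary is given, since one can use all maps $F^e_* \cO_X \to \cO_X$ at once. By \cite[Theorems 3.11 and 3.13]{SchwedeFAdj}, this amounts to using all boundaries of index prime to $p$. The matching notion in characteristic zero, in the spirit of \cite{dFH}, is a subvariety that is a log canonical center of \emph{every} boundary. We call it a \emph{center of log canonicity of $X$}. One is led to the following statement.
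\begin{equation}
\tag{$*$}
\text{Centers of log canonicity of $X$ reduce to centers of $F$-purity of $X_p$ for $p \gg 0$.}
\end{equation}
Statement $(*)$ would imply that singularities of strongly $F$-regular type are of klt type, see Remark \ref{RemImplies}. That is a long-standing problem of Hara and Watanabe \cite[Problem 5.3.1]{HW}, whose global form is a question of Schwede and Smith \cite[Question 7.1]{SS}. Positive answers are known for projective surfaces \cite{GT}, for Mori dream spaces \cite{GOST}, and when the $F$-signatures of the reductions are bounded away from zero \cite{AA}.

In this paper we prove that $(*)$ is false, even if one asks for a single prime $p \geq 5$. We fall short of settling the problem of Hara--Watanabe and Schwede--Smith itself, because our examples are $F$-pure but not strongly $F$-regular.

\begin{mainthm}[Theorems \ref{ThmCharZero} and \ref{ThmCharP}, Corollary \ref{CorDifferent}]
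For every $d \geq 1$ there is a flat affine scheme $X$ of finite type over $\bZ[1/2]$, with normal fibers of dimension $d+3$, containing $W = \bA^d$ as a closed subscheme, with the following properties. Let $o \in W$ be the origin and let $Z \subset W$ be the union of the coordinate hyperplanes.
\begin{itemize}
\item[(i)] $X_{\bC}$ has a log canonical boundary, and $o$ is a log canonical center of every boundary on $X_{\bC}$.
\item[(ii)] For every prime $p \geq 5$, the reduction $X_p$ is $F$-pure and $W_p$ is a minimal center of $F$-purity. In particular, $o$ is not a center of $F$-purity.
\item[(iii)] If $n$ is the order of $4$ in $\bF_p^{\times}$, then the $F$-different of $X_p$ on $W_p$ is $(1 - \frac{1}{n})Z$.
\item[(iv)] The $F$-splitting ratio of $X_p$ at $o$ is $n^{-d}$. It tends to zero as $p \to \infty$.
\end{itemize}
\end{mainthm}

Thus the minimal centers in characteristic zero and in characteristic $p$ can differ in dimension by any amount. Part (iv) contrasts with the uniform positivity of the $F$-signature for singularities of klt type \cite{AA}. Das and Schwede \cite{DS} showed earlier that the $F$-different of a $\bQ$-Gorenstein singularity can vary with $p$, through the location of supersingular fibers. Here its support is fixed, and the change in its coefficients removes centers.

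The same construction has global consequences. The simplest explanation for a variety being Frobenius split modulo all large primes would be a single log Calabi--Yau boundary whose reductions give the splittings. No such boundary need exist.

\begin{atheorem}[Theorem \ref{ThmGlobal}]
Let $E \subset \bP^2_{\bQ}$ be a smooth cubic and let $a \geq 2$ be an integer. There is a smooth projective rational fourfold $V$ over $\bQ$ with a simple normal crossing divisor $B$ such that:
\begin{itemize}
\item[(a)] $B$ is the only effective $\bQ$-divisor on $V_{\bC}$ with $K_V + B \sim_{\bQ} 0$.
\end{itemize}
Furthermore, for each prime $p \geq 5$ that does not divide $a$ and at which the cubic is smooth:
\begin{itemize}
\item[(b)] $V_p$ is Frobenius split compatibly with $B_p$ if and only if $E_p$ is ordinary.
\item[(c)] $V_p$ is Frobenius split if and only if $E_p$ is ordinary or $a$ is not a primitive root modulo $p$.
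\end{itemize}
\end{atheorem}

For example, let $E$ be $y^2 = x^3 - x$. If $a = 4$, then $V_p$ is Frobenius split for every $p \geq 5$, whereas $(V_p, B_p)$ is not split for any $p \equiv 3 \pmod 4$. If $a = 2$, then $V_p$ fails to be split exactly when $p \equiv 3 \pmod 4$ and $2$ is a primitive root. Whether this happens infinitely often is a case of Artin's conjecture on primitive roots in arithmetic progressions.

Finally, we can fix the characteristic and vary a parameter.

\begin{btheorem}[Corollary \ref{CorFamily}]
For $p \geq 5$ and $d \geq 1$ there is a flat family of normal $F$-pure varieties over $\bA^1_{\overline{\bF}_p} \setminus \{0\}$, with a section $o$, such that the $F$-splitting dimension at $o$ is $d$ on every closed fiber and $0$ on the geometric generic fiber.
\end{btheorem}

A different behavior of algebraic and transcendental parameters also underlies the counterexample of Brenner and Monsky to the localization of tight closure \cite{BM}.

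Here is the idea of the construction. We begin with a rational surface $Y$ whose anticanonical cycle $D$ has a non-torsion normal bundle of degree zero. Modulo $p$ this bundle acquires a finite order $n$, and $nD$ moves in a Halphen pencil. This phenomenon is classical; see \cite{Sakai} for the surfaces and \cite{Totaro} for the arithmetic. We arrange that $Y$ contains a curve $C$ disjoint from $D$, so that $C$ lies in a member of the pencil for every $p$. We then blow up $C \times Z$ in $Y \times W$, an operation familiar from cluster varieties \cite{GHK}. An effective anticanonical $\bQ$-divisor on the blow-up must come from one with multiplicity at least $1$ along $C \times Z$. In characteristic zero all of this multiplicity has to come from $Z$. Modulo $p$, the pencil contributes up to $1/n$. The remaining work is to decide which of the new divisors give splittings, and we do this by identifying the Hasse invariant of the pencil.

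\section{Preliminaries and notation}

In characteristic $p > 0$ all ground fields are perfect, and we write $q = p^e$. On a normal variety $X$ we use the standard identification
\[
\Hom_{\cO_X}(F^e_* \cO_X, \cO_X) \cong H^0(X, (1-q)K_X),
\]
see \cite[Section 1.3]{BK} and \cite[Section 3]{SchwedeFAdj}. It is compatible with restriction to open sets and with products. For a non-zero map $\phi$, we write $\Delta_{\phi}$ for the divisor of the corresponding section divided by $q-1$.

\begin{definition}
Let $R$ be a normal domain of finite type over a perfect field of characteristic $p$. A prime $Q$ is a \emph{center of $F$-purity} if $\phi(F^e_* Q) \subseteq Q$ for all $e > 0$ and all $\phi \in \Hom_R(F^e_* R, R)$. Each such $\phi$ then induces a map $\phi_Q$ on $R/Q$. If $R/Q$ is normal and $R_Q$ is $F$-pure, the \emph{$F$-different} of $R$ on $\Spec R/Q$ is the coefficientwise infimum of the divisors $\Delta_{\phi_Q}$, taken over all $e$ and all $\phi$ with $\phi_Q \neq 0$.
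\end{definition}

When $R$ is $\bQ$-Gorenstein of index prime to $p$, this is the divisor of \cite[Theorem 5.2]{SchwedeFAdj}.

\begin{definition}[\cite{AE}, \cite{BST}]
Suppose that $R$ is $F$-pure at a maximal ideal $\fm$, and set
\[
I_e = \{ g \in R \mid \phi(F^e_* g) \in \fm \text{ for all } \phi \in \Hom_R(F^e_* R, R) \}.
\]
The \emph{splitting prime} is $P = \bigcap_e I_e$. It defines the minimal center of $F$-purity through $\fm$. The \emph{$F$-splitting dimension} is $\dim R/P$, and the \emph{$F$-splitting ratio} is $\lim_{e} \ell(R/I_e)/q^{\dim R/P}$.
\end{definition}

\begin{definition}
Let $X$ be a normal complex variety. A \emph{log canonical center} of a boundary $\Delta$ is the center of a divisor over $X$ whose log discrepancy with respect to $(X, \Delta)$ is at most $0$. A subvariety is a \emph{center of log canonicity of $X$} if it is a log canonical center of every boundary defined near its generic point.
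\end{definition}

\begin{remark}
\label{RemImplies}
We explain why $(*)$ would solve the problem of Hara and Watanabe; this is not needed later. Let $X$ be affine and not of klt type. By \cite[Section 5]{dFH} there is a boundary $\Delta'$ whose multiplier ideal contains that of every other boundary, also on open subsets. Let $\xi$ be a generic point of the non-klt locus of $\Delta'$, and let $\Delta$ be any boundary near $\xi$. If $\Delta$ is not log canonical at $\xi$, then $\xi$ is a log canonical center of $\Delta$, as is every point of the non-log-canonical locus. Otherwise, for $0 < \epsilon < 1$, the boundary $(1-\epsilon)\Delta + \epsilon \Delta'$ is klt on the punctured spectrum of $\cO_{X,\xi}$ but not at $\xi$. Letting $\epsilon \to 0$ on a fixed log resolution shows again that $\xi$ is a log canonical center of $\Delta$. So $X$ has a proper center of log canonicity, while a strongly $F$-regular variety has no proper center of $F$-purity.
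\end{remark}

We will use the following facts about genus one curves over an algebraically closed field of characteristic $p \geq 5$.
\begin{itemize}
\item[(E1)] The Jacobian fibration of a relatively minimal genus one fibration on a rational surface is a rational elliptic surface. Its fibers have the same Kodaira types as the original ones, up to multiplicity. See \cite[Theorem 5.3.1 and Proposition 5.6.1]{CD} and \cite[Theorem 6.6]{LLR}.
\item[(E2)] Up to isomorphism, there is only one relatively minimal rational elliptic surface with a section, a fiber of type $\mathrm{I}_8$, and a second reducible fiber. Its singular fibers are $\mathrm{I}_8, \mathrm{I}_2, \mathrm{I}_1, \mathrm{I}_1$. Such a surface is extremal, so this is part of the classification in \cite{LangI} and \cite{LangII}.
\item[(E3)] The Deuring polynomial $H_p(t) = \sum_{i} \binom{(p-1)/2}{i}^2 t^i$ has $(p-1)/2$ distinct roots, none equal to $0$ or $1$. See \cite[Theorem V.4.1 and its proof]{Silverman}.
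\item[(E4)] Let $z$ be the equation of a smooth plane cubic and let $\fn$ be the homogeneous maximal ideal. Then $z^{p-1} \notin \fn^{[p]}$ if and only if the cubic is ordinary. In all cases $z^{p-2} \notin \fn^{[p]}$, because the $F$-pure threshold of $z$ is at least $1 - 1/p$. See \cite{BS}.
\end{itemize}

\section{A family of rational surfaces}
\label{SecSurface}

Let $T$ be the smooth projective toric surface whose fan has the eight rays
\[
(\pm 1, 0), \qquad (0, \pm 1), \qquad (\pm 1, \pm 1).
\]
Write $x, y$ for the coordinates on the torus and $\overline{D} = \sum_w \overline{D}_w$ for the toric boundary. Given a unit $a$, choose points $P_i \in \overline{D}_{w_i}$ as follows:
\[
\begin{array}{c|cccc}
i & 1 & 2 & 3 & 4 \\ \hline
w_i & (1,1) & (1,-1) & (-1,-1) & (-1,1) \\
P_i & x/y = 1 & xy = 1 & x/y = 1 & xy = a
\end{array}
\]
Let $Y \to T$ be the blow-up of these four points, with exceptional curves $E_1, \ldots, E_4$. Let $D = \sum_w D_w$ be the strict transform of $\overline{D}$, and let $C \subset Y$ be the closure of the curve $x = y$. All of this is defined over $\bZ[a^{\pm 1}]$. In this section we specialize to a field $k$, and we let $n \leq \infty$ be the order of $a$ in $k^{\times}$.

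The form $\Omega = \frac{dx}{x} \wedge \frac{dy}{y}$ has divisor $-D$ on $Y$. The divisor $D$ is a cycle of eight $(-2)$-curves, so $D \cdot D_w = 0$ for all $w$ and $D$ is nef. In $T$, the closure of $x = y$ is a smooth rational curve that meets $\overline{D}$ only at $P_1$ and $P_3$, and does so transversally. Therefore
\[
C \cap D = \emptyset, \qquad C^2 = -2, \qquad (C \cdot E_i)_i = (1,0,1,0), \qquad (D \cdot E_i)_i = (1,1,1,1).
\]

\begin{lemma}
\label{LemNormalBundle}
For $m > 0$, the line bundle $\cO_D(mD)$ is trivial if $a^m = 1$, and has no cohomology otherwise.
\end{lemma}
\begin{proof}
This bundle has degree zero on each component and Euler characteristic zero. So it is enough to show that it has a non-zero section exactly when $a^m = 1$. Under $D \cong \overline{D}$ it becomes $\cO_T(m\overline{D})|_{\overline{D}}(-m\sum P_i)$. The sections of $\cO_T(m\overline{D})|_{\overline{D}}$ are the linear combinations of the monomials $x^i y^j$ with $|i| + |j| = m$. Such a combination vanishes to order $m$ at each $P_i$ if and only if its parts on the four edges of this square are scalar multiples of
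\[
(x - y)^m, \qquad (y - x^{-1})^m, \qquad (x^{-1} - y^{-1})^m, \qquad (x - a y^{-1})^m.
\]
Let $c_1, c_2, c_3, c_4$ be the coefficients of $x^m, y^m, x^{-m}, y^{-m}$. They determine the section, and the four edges impose
\[
c_2 = (-1)^m c_1, \qquad c_3 = (-1)^m c_2, \qquad c_4 = (-1)^m c_3, \qquad c_4 = (-a)^m c_1.
\]
There is a non-zero solution if and only if $a^m = 1$.
\end{proof}

\begin{proposition}
\label{PropPencil}
If $n = \infty$, then $H^0(Y, mD) = k$ for all $m \geq 0$. If $n < \infty$, there is a morphism $f : Y \to \bP^1$ with $f^*(\infty) = nD$ such that:
\begin{itemize}
\item[(i)] The functions $f^j$ with $0 \leq j \leq m/n$ form a basis of $H^0(Y, mD)$.
\item[(ii)] The fiber over $0$ is reduced and has two components, one of which is $C$. The fibers over $\bA^1 \setminus \{0\}$ are integral.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma \ref{LemNormalBundle} to the sequences
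\[
0 \to \cO_Y((m-1)D) \to \cO_Y(mD) \to \cO_D(mD) \to 0.
\]
We obtain $h^0(Y, mD) \leq 1 + \lfloor m/n \rfloor$, which settles the case $n = \infty$. If $n < \infty$, we also obtain $H^1(Y, (n-1)D) = H^1(Y, \cO_Y) = 0$. So a nowhere vanishing section of $\cO_D(nD)$ lifts to some $f \in H^0(Y, nD)$. This $f$ is a morphism with $f^*(\infty) = nD$, and (i) follows. The function $f$ is constant on the complete curve $C$, and we subtract that constant.

For (ii) we may assume that $k$ is algebraically closed. Let $G \neq C$ be an integral curve disjoint from $D$. Since the divisors of $x$ and $y$ have degree zero on $G$, we have $\sum (G \cdot E_i) w_i = 0$. Thus $(G \cdot E_i)_i = (\alpha, \beta, \alpha, \beta)$ with $\alpha, \beta \geq 0$. The curves $D_w$ and $E_i$ generate $\Pic Y$, and numerical and linear equivalence agree on $Y$. Hence
\[
G \sim \beta D - (\beta - \alpha) C.
\]
Restricting to $D$ gives $n \mid \beta$. We have $G \cdot C = 2(\beta - \alpha) \geq 0$, and adjunction gives $G^2 = -2(\beta-\alpha)^2 \geq -2$. So $\beta - \alpha$ is $0$ or $1$. Also $\beta > 0$, since otherwise $\alpha = 0$ and $G \sim 0$.

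A fiber $F$ over $\bA^1$ satisfies $F \cdot E_2 = n$, and $C \cdot E_2 = 0$. It follows that $F = \mu C + G$ for a single such curve $G$. If $F$ is not the fiber over $0$, then $\mu = 0$. For the fiber over $0$ we have $\mu \geq 1$, and $F \cdot C = 0$ gives $\mu = \beta - \alpha \leq 1$.
\end{proof}

By (i) we have $f_* \cO_Y = \cO_{\bP^1}$. Since $K_Y$ has degree zero on every vertical curve, $f$ is a relatively minimal genus one fibration.

\section{The action of Frobenius on the pencil}

In this section $k$ is perfect of characteristic $p \geq 5$. Let $\Phi$ be the standard Frobenius splitting of the torus. It sends $c\,x^i y^j$ to $c^{1/p} x^{i/p} y^{j/p}$ if $p$ divides $i$ and $j$, and to zero otherwise. It corresponds to the section $\Omega^{1-p}$, so it extends to $Y$ with $\Delta_{\Phi} = D$. More generally, $g\Omega^{1-q}$ corresponds to the map $\Phi^e(g \cdot -)$.

Write $\CT(g)$ for the constant term of a Laurent polynomial. An element of $H^0(Y, mD)$ involves only monomials with $|i| + |j| \leq m$. Consequently $\Phi$ maps $H^0(Y, mD)$ into $H^0(Y, \lfloor m/p \rfloor D)$, and
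\begin{equation}
\label{EqCT}
\Phi^e(g) = \CT(g)^{1/q} \qquad \text{for } g \in H^0(Y, (q-1)D).
\end{equation}
We therefore need the constant terms of the powers of $f$. They turn out not to depend on $n$.

\begin{proposition}
\label{PropConstantTerms}
Suppose that $n < \infty$. Then $\CT(f^j) \neq 0$ if and only if all base $p$ digits of $j$ are even.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed, and we may scale $f$. Set $U = Y \setminus D$, so that $H^0(U, \cO_U) = k[f]$. The map $\Phi$ preserves this ring, and for $0 \leq j \leq p-1$ it sends $f^j$ to a constant, necessarily $\CT(f^j)^{1/p}$. Let $\Tr$ be the generating map of $k[f]$, which sends $f^{p-1}$ to $1$ and kills $1, f, \ldots, f^{p-2}$. Then $\Phi = \Tr(h(f) \cdot -)$ on $k[f]$, where
\[
h(\lambda) = \sum_{j=0}^{p-1} \CT(f^j)\, \lambda^{p-1-j}
\]
is monic of degree $p-1$.

Suppose that the fiber $F_{\lambda}$ of $f$ is smooth. On $U$, the map $\Phi((f-\lambda)^{p-1} \cdot -)$ has divisor $F_{\lambda}$. By \cite[Proposition 7.2]{SchwedeFAdj} it restricts to a non-zero element of the one-dimensional space $\Hom(F_* \cO_{F_\lambda}, \cO_{F_\lambda})$. This element sends $1$ to $h(\lambda)^{1/p}$, because $\Tr$ is invariant under translation. Hence $h(\lambda) = 0$ if and only if $F_{\lambda}$ is supersingular.

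Consider first the case $a = 1$, whose data we mark with a subscript $1$. We can take
\[
f_1 = x - y + x^{-1} - y^{-1}.
\]
After replacing $y$ by $-y$, the constant term of $f_1^j$ counts closed walks of length $j$ in $\bZ^2$. So it is $\binom{j}{j/2}^2$ for even $j$, and zero for odd $j$. Since $\binom{2i}{i} \equiv (-4)^i \binom{(p-1)/2}{i} \pmod p$ for $0 \leq i \leq (p-1)/2$, we find that
\[
h_1(\lambda) = \lambda^{p-1} H_p(16/\lambda^2).
\]
By (E3), $h_1$ has $p-1$ distinct roots, none equal to $0$ or $\pm 4$. The fibration $f_1$ has the section $E_1$, so it is the surface of (E2). The points $(\pm 1, \pm 1)$ are critical, so its four singular fibers lie over $\infty$, $0$, $4$ and $-4$.

Now let $a$ be any root of unity. By (E1) and Proposition \ref{PropPencil}, the Jacobian of $f$ is a rational elliptic surface with a fiber of type $\mathrm{I}_8$ over $\infty$ and a reducible fiber over $0$. By (E2) it is isomorphic to $f_1$, over an automorphism of $\bP^1$ fixing $0$ and $\infty$. We scale $f$ so that this automorphism is the identity. As $f$ has no multiple fibers over $\bA^1$, the curve $F_{\lambda}$ is smooth and isomorphic to the corresponding fiber of $f_1$ whenever $\lambda \neq 0, \pm 4$. Thus $h$ vanishes at all $p-1$ roots of $h_1$, and so $h = h_1$.

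It follows that the isomorphism $k[f] \cong k[f_1]$ commutes with $\Phi$. Taking $e \gg 0$ in \eqref{EqCT} gives $\CT(f^j) = \CT(f_1^j)$ for every $j$. Finally, by Kummer's theorem, $\binom{2i}{i}$ is prime to $p$ exactly when adding $i$ to itself in base $p$ involves no carries. This happens exactly when all digits of $2i$ are even.
\end{proof}

\begin{definition}
If $n < \infty$, let $\kappa(e)$ be the largest integer $j \leq (q-1)/n$ whose base $p$ digits are all even. If $n = \infty$, set $\kappa(e) = 0$.
\end{definition}

Note that $\kappa(e) \to \infty$ whenever $n < \infty$. Suppose that $a \in \bF_p^{\times}$, and let $r = (p-1)/n$. All $e$ digits of $(q-1)/n$ are then equal to $r$, so
\begin{equation}
\label{EqKappa}
\kappa(e) = \begin{cases} (q-1)/n & \text{if $r$ is even,} \\ r p^{e-1} - 1 & \text{if $r$ is odd.} \end{cases}
\end{equation}

\section{Blowing up a product}
\label{SecBlowUp}

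Let $W$ be a smooth variety and let $Z = \sum Z_i$ be a reduced simple normal crossing divisor on $W$. Let
\[
\pi : V \to Y \times W
\]
be the blow-up of $C \times Z$. If $c$ and $z$ are local equations of $C$ and $Z$, then $V$ is locally the hypersurface $cu = zv$ in $Y \times W \times \bP^1$. It is Gorenstein and normal, and it is smooth when $Z$ is smooth. Its relative canonical divisor is the reduced exceptional divisor. Let $B$ be the strict transform of $D \times W + Y \times Z$. Then
\[
K_V + B = \pi^*(K_{Y \times W} + D \times W + Y \times Z),
\]
and so $(V, B)$ is log canonical.

\begin{lemma}
\label{LemSections}
In any characteristic, and for every $m > 0$,
\[
H^0(V, -mK_V) = \bigoplus_{0 \leq j \leq m/n} f^j \Omega^{-m} \otimes H^0\big(W, -mK_W - (m-j)Z\big).
\]
If $n = \infty$, only the term $j = 0$ occurs, and every section vanishes along $mB$.
\end{lemma}
\begin{proof}
The sections of $-mK_V$ are the sections of $-mK_{Y \times W}$ with multiplicity at least $m$ along each $C \times Z_i$. By Proposition \ref{PropPencil}(i), a section of $-mK_{Y \times W}$ has a unique expression $\sum_j f^j \Omega^{-m} \otimes \tau_j$ with $\tau_j \in H^0(W, -mK_W)$. The section $\Omega^{-m}$ does not vanish along $C$. If $n < \infty$, then $f$ and $z$ form a regular system of parameters at the generic point of $C \times Z_i$, by Proposition \ref{PropPencil}(ii). In either case, the multiplicity along $C \times Z_i$ is $\min_j (j + \ord_{Z_i} \tau_j)$.
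\end{proof}

The projection $\rho : V \to W$ satisfies $\rho_* \cO_V = \cO_W$. In characteristic $p$, a map $F^e_* \cO_V \to \cO_V$ therefore induces a map $F^e_* \cO_W \to \cO_W$.

\begin{proposition}
\label{PropPushForward}
Suppose that $p \geq 5$. The maps $F^e_* \cO_W \to \cO_W$ induced by maps $F^e_* \cO_V \to \cO_V$ are exactly those corresponding to
\[
H^0\big(W, (1-q)K_W - (q - 1 - \kappa(e))Z\big).
\]
\end{proposition}
\begin{proof}
Write $\psi_{\tau}$ for the map on $W$ given by a section $\tau$ of $(1-q)K_W$. The section $f^j \Omega^{1-q} \otimes \tau$ gives the map $\Phi^e(f^j \cdot -) \otimes \psi_{\tau}$. By \eqref{EqCT}, the induced map on $W$ is $\CT(f^j)^{1/q} \psi_{\tau}$. Now apply Lemma \ref{LemSections} with $m = q-1$. The induced maps form the sum of the spaces $H^0(W, (1-q)K_W - (q-1-j)Z)$ over those $j \leq (q-1)/n$ with $\CT(f^j) \neq 0$. These spaces increase with $j$, and the largest such $j$ is $\kappa(e)$ by Proposition \ref{PropConstantTerms}.
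\end{proof}

\section{Centers and $F$-adjunction on the cone}

Take $W = \bA^d$ with coordinates $s_1, \ldots, s_d$, and let $Z$ be defined by $z = s_1 \cdots s_d$. Then $V$ is defined and flat over $\Lambda = \bZ[a^{\pm 1}]$, it is projective over $W$, and its formation commutes with base change on $\Lambda$. Choose an ample Cartier divisor $H$ on $V$ such that $iH$ has no higher cohomology for $i > 0$. Set
\[
R = \bigoplus_{i \geq 0} H^0(V, iH), \qquad X = \Spec R.
\]
By the choice of $H$, the finitely generated algebra $R$ is flat over $\Lambda$, and its formation commutes with base change to any field. Its degree zero part is the coordinate ring of $W$, and we embed $W$ in $X$ by the ideal $R_+$.

From now on we specialize to a field $k$. Then $X$ is a normal variety of dimension $d+3$. Let $\tld X = \Spec_V \bigoplus_{i \geq 0} \cO_V(iH)$, with projection $\eta : \tld X \to V$ and zero section $S \cong V$. The natural map $\mu : \tld X \to X$ is proper and birational. It contracts $S$ onto $W$ and is an isomorphism elsewhere. We have $K_{\tld X} + S = \eta^* K_V$.

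\begin{lemma}
\label{LemCone}
For every $m > 0$,
\[
H^0(X, -mK_X) = \bigoplus_{i \geq 0} H^0(V, -mK_V + iH) = H^0(\tld X, -m(K_{\tld X} + S)).
\]
Restriction to $S$ is the projection onto the term $i = 0$.
\end{lemma}
\begin{proof}
Since $W$ has codimension $3$, we may compute the left side on $\tld X \setminus S$. This gives the same direct sum, taken over all $i \in \bZ$. On a general fiber $Y$ of $V \to W$, the divisor $-mK_V + iH$ has degree $i(H \cdot D)$ on the nef curve $D$. So the terms with $i < 0$ vanish.
\end{proof}

\begin{theorem}
\label{ThmCharZero}
Suppose that $k = \bC$ and that $a$ is not a root of unity. Then $X$ has a log canonical boundary. Every coordinate subspace of $W$, including $W$ and the origin $o$, is a center of log canonicity of $X$.
\end{theorem}
\begin{proof}
Let $\sigma$ be a non-zero section of $-mK_X$, with divisor $m\Delta$. By Lemma \ref{LemCone} it is also a section of $-m(K_{\tld X} + S)$, with effective divisor $m\tld\Delta$. Then
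\[
K_{\tld X} + S + \tld\Delta = \mu^*(K_X + \Delta).
\]
For the section $\Omega^{-1} \otimes z\,(ds_1 \wedge \cdots \wedge ds_d)^{-1}$ we obtain $\tld\Delta = \eta^* B$. As $(V, B)$ is log canonical, so is $(\tld X, S + \eta^* B)$. This proves the first statement.

Let $\xi$ be the generic point of $\{s_1 = \cdots = s_l = 0\} \subseteq W$, where $0 \leq l \leq d$. Near $\xi$, every boundary $\Delta$ arises as above from some $m$ and some global section $\sigma$, because $X$ is affine. Choose a node $y_0$ of $D$, with local equations $x_1, x_2$ for the two branches. The map $\pi$ is an isomorphism near $\{y_0\} \times W$, so we can regard $(y_0, \xi)$ as a point of $S$. At this point $\tld X$ has the regular system of parameters
\[
t, \; x_1, \; x_2, \; s_1, \ldots, s_l,
\]
where $t$ defines $S$. Let $g$ be a local equation of $m\tld\Delta$. By Lemma \ref{LemSections}, the restriction $\sigma|_S$ vanishes along $mB$. Hence
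\[
g \in \big(t, \; (x_1 x_2 s_1 \cdots s_l)^m\big).
\]
Let $v$ be the divisorial monomial valuation that gives $t$ the weight $N = m(l+2)$ and gives the other parameters weight $1$. Then $v(g) \geq N$, and the log discrepancy of $v$ with respect to $(X, \Delta)$ is
\[
(N + l + 2) - v(t) - \tfrac{1}{m} v(g) \leq 0.
\]
The center of $v$ on $X$ is $\xi$, as required.
\end{proof}

\begin{theorem}
\label{ThmCharP}
Suppose that $k$ is perfect of characteristic $p \geq 5$. Then:
\begin{itemize}
\item[(i)] $R$ is $F$-pure, and $W$ is a center of $F$-purity.
\item[(ii)] Let $\Psi_e$ generate $\Hom(F^e_* k[s], k[s])$. The maps induced on $R/R_+ = k[s]$ by elements of $\Hom_R(F^e_* R, R)$ are exactly the maps $\Psi_e(z^{q-1-\kappa(e)} g \cdot -)$ with $g \in k[s]$.
\item[(iii)] At the origin we have $R/I_e = k[s]/(s_1^{\kappa(e)+1}, \ldots, s_d^{\kappa(e)+1})$.
\item[(iv)] If $a$ is a root of unity, then no center of $F$-purity is properly contained in $W$. If $a$ is not a root of unity, then $o$ is a center of $F$-purity.
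\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{LemCone},
\[
\Hom_R(F^e_* R, R) = \bigoplus_{i \geq 0} \Hom_{\cO_V}(F^e_* \cO_V(-iH), \cO_V).
\]
An element of the $i$th summand sends $R_j$ into $R_{(i+j)/q}$, which is understood to be zero unless $q$ divides $i + j$. So every map preserves $R_+$, and only the summand $i = 0$ acts non-trivially on $R/R_+$. Proposition \ref{PropPushForward} now gives (ii). In particular, the toric splitting of $k[s]$ comes from the summand $i = 0$. A map in that summand inducing it sends $1$ to $1$, which completes the proof of (i).

Let $\fn = (s_1, \ldots, s_d)$. By (i), the ideal $I_e$ contains $R_+$. By (ii), its image in $k[s]$ is
\[
\big(\fn^{[q]} : z^{q-1-\kappa(e)}\big) = \big(s_1^{\kappa(e)+1}, \ldots, s_d^{\kappa(e)+1}\big).
\]
This proves (iii).

If $a$ is not a root of unity, then $\kappa(e) = 0$ for all $e$, and (iii) shows that the splitting prime at $o$ is maximal. Suppose instead that $a$ is a root of unity. Let $J \subseteq k[s]$ be a non-zero ideal preserved by all the maps in (ii). Choose $0 \neq g \in J$, and choose $e$ with $\kappa(e) \geq \deg g$. The non-zero polynomial $z^{q-1-\kappa(e)} g$ has degree less than $q$ in each variable, so some map $F^e_* k[s] \to k[s]$ sends it to $1$. Thus one of the maps in (ii) sends $g$ to $1$, and $J = k[s]$.
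\end{proof}

\begin{corollary}
\label{CorDifferent}
Suppose that $p \geq 5$ and that $a \in \bF_p^{\times}$ has order $n$. Set $r = (p-1)/n$ and
\[
\theta = \begin{cases} 1/n & \text{if $r$ is even,} \\ r/p & \text{if $r$ is odd.} \end{cases}
\]
Then the $F$-different of $X$ on $W$ is $(1-\theta)Z$, and the $F$-splitting ratio of $X$ at $o$ is $\theta^d$.
\end{corollary}
\begin{proof}
By \eqref{EqKappa}, both the supremum and the limit of $\kappa(e)/(q-1)$ are equal to $\theta$. Apply Theorem \ref{ThmCharP}(ii) and (iii).
\end{proof}

The Main Theorem is the case $a = 4$. Indeed, $4$ is a square modulo every odd prime, so $r$ is always even. Furthermore $4^n > p$, so $n \to \infty$ as $p \to \infty$.

\begin{corollary}
\label{CorFamily}
Let $p \geq 5$, and consider the family $X$ over $\Spec \overline{\bF}_p[a^{\pm 1}]$. The $F$-splitting dimension at $o$ is $d$ on every closed fiber and $0$ on the geometric generic fiber.
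\end{corollary}
\begin{proof}
Every element of $\overline{\bF}_p^{\times}$ is a root of unity, and a transcendental element is not. Apply Theorem \ref{ThmCharP}(i) and (iv).
\end{proof}

\section{Application to Frobenius split varieties}

We now take $W = \bP^2$, and we take $Z$ to be a smooth cubic $E = \{z = 0\}$ defined by an integral form $z$. Let $a \geq 2$ be an integer. The variety $V$ of Section \ref{SecBlowUp} is then a smooth projective rational fourfold, and $B$ is a simple normal crossing anticanonical divisor. The same holds modulo every prime that does not divide $a$ and at which the cubic is smooth.

\begin{theorem}
\label{ThmGlobal}
In characteristic zero, $B$ is the only effective $\bQ$-divisor with $K_V + B \sim_{\bQ} 0$. Let $p \geq 5$ be a prime as above. Then:
\begin{itemize}
\item[(i)] $V_p$ is Frobenius split compatibly with $B_p$ if and only if $E_p$ is ordinary.
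\item[(ii)] $V_p$ is Frobenius split if and only if $E_p$ is ordinary or $a$ is not a primitive root modulo $p$.
\end{itemize}
\end{theorem}
\begin{proof}
In characteristic zero, every section of $-mK_V$ vanishes along $mB$ by Lemma \ref{LemSections}. Since $B \sim -K_V$, the first statement follows.

A map $F_* \cO_V \to \cO_V$ sends $1$ to $1$ if and only if the induced map on $\bP^2$ does. A form of degree $3(p-1)$ gives a non-zero multiple of a splitting of $\bP^2$ if and only if it does not lie in $\fn^{[p]}$, where $\fn$ is the homogeneous maximal ideal.

Up to a scalar, the only map compatible with $B_p$ is the one with divisor $B_p$. It is given by $\Omega^{1-p} \otimes z^{p-1}$, and it induces the map given by $z^{p-1}$ on $\bP^2$. So (i) follows from (E4).

By Proposition \ref{PropPushForward}, $V_p$ is split if and only if some multiple of $z^{p-1-\kappa(1)}$ of degree $3(p-1)$ lies outside $\fn^{[p]}$. This is equivalent to
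\[
z^{p-1-\kappa(1)} \notin \fn^{[p]}.
\]
By \eqref{EqKappa}, we have $\kappa(1) = 0$ if $a$ is a primitive root, and $\kappa(1) \geq 2$ otherwise. So (ii) also follows from (E4).
\end{proof}

\section{Further remarks and questions}

\begin{remark}
The Main Theorem is consistent with \cite[Theorem 6.7]{SchwedeCenters}, because the boundaries that remove the center $o$ do not come from characteristic zero. In fact their indices are unbounded. If $m < n$, then only the term $j = 0$ occurs in Lemma \ref{LemSections}. The proof of Theorem \ref{ThmCharZero} then shows that $o$ is a log canonical center of every boundary $\Delta$ on $X_p$ for which $m(K_X + \Delta)$ is Cartier.
\end{remark}

\begin{remark}
The nef curve $D$ produces the new anticanonical sections modulo $p$. Through Lemma \ref{LemCone}, the same curve forces $W$ to be a center in every characteristic. This is why the construction does not give a singularity of strongly $F$-regular type that is not of klt type. It does show that an inductive approach to the problem of Hara and Watanabe through $F$-adjunction cannot assume that minimal centers are preserved by reduction.
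\end{remark}

\begin{question}
Let $X$ be a normal complex variety of log canonical type. Does every center of log canonicity of $X$ that is maximal among the proper ones reduce to a center of $F$-purity of $X_p$ for $p \gg 0$?
\end{question}

\end{document}
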